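\documentclass[reqno,a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Fc}{{\mathcal F}}
\newcommand{\Ec}{{\mathcal E}}
\newcommand{\Lc}{{\mathcal L}}
\newcommand{\Pc}{{\mathcal P}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\PSH}{PSH}
\DeclareMathOperator{\MA}{MA}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title[The signature of Toeplitz operators]{The signature of Toeplitz operators and the Monge--Amp\`ere equilibrium measure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
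We consider Toeplitz operators in the Fock space over $\C^d$ whose symbols are real, bounded, compactly supported and otherwise arbitrary. The lower and upper densities of the eigenvalues of each sign are estimated by a Monge--Amp\`ere equilibrium measure. For every pair of open sets carrying the two signs, all these estimates are attained by one smooth symbol. The same method describes the signs and the sizes of the exponentially small eigenvalues of Toeplitz operators on compact K\"ahler manifolds. We also show that the total number of eigenvalues obeys the sign-definite law for every symbol, once it is multiplied by a random analytic function. The results are applied to magnetic Schr\"odinger operators.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Bargmann--Toeplitz operators}
Denote by $\Fc^2$ the space of entire functions on $\C^d$, $d\ge1$, which are square integrable with respect to $e^{-\abs z^2}dm(z)$, where $dm$ is the Lebesgue measure. A bounded compactly supported function $V$ defines a compact operator $T_V$ in $\Fc^2$ through the form
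$$
(T_Vf,g)_{\Fc^2}=\int_{\C^d}V(z)f(z)\overline{g(z)}e^{-\abs z^2}dm(z).
$$
For real $V$ and $\lambda>0$, let $N_\pm(\lambda;V)$ be the number of eigenvalues of $\pm T_V$ which exceed $\lambda$. These functions will be compared with
$$
\nu(\lambda)=\frac1{d!}\Bigl(\frac{\abs{\log\lambda}}{\log\abs{\log\lambda}}\Bigr)^d .
$$

\subsection{Earlier results}
If $V\ge0$, and $V$ is bounded below by a positive constant on some ball, then $N_+(\lambda;V)\sim\nu(\lambda)$ as $\lambda\to+0$; see \cite{RW,MR}, and \cite{FP} for the next term when $d=1$. Much less is known when $V$ changes sign, because the contributions of its positive and negative parts $V_+$, $V_-$ may cancel. Luecking \cite{Lu} showed that $T_V$ has infinite rank unless $V=0$, and Rozenblum \cite{Ro} obtained lower bounds for radial symbols.

Our starting point is the work of Pushnitski and Rozenblum \cite{PR}. They take $d=1$ and suppose that $V_+$ and $V_-$ are supported, and bounded away from zero, on two Lipschitz domains with disjoint convex hulls. They prove that there are constants $0<\delta_\pm\le\Delta_\pm<1$ with $\delta_\pm+\Delta_\mp=1$ such that
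\begin{equation}\label{1:main}
\delta_\pm\le\liminf_{\lambda\to+0}\frac{N_\pm(\lambda;V)}{\nu(\lambda)}
\le\limsup_{\lambda\to+0}\frac{N_\pm(\lambda;V)}{\nu(\lambda)}\le\Delta_\pm .
\end{equation}
The constants are computed in \cite{PR} only for congruent domains interchanged by a Euclidean motion, where they equal $1/2$. The authors ask for the optimal constants and for their dependence on the domains. We answer this question in every dimension, with no assumption on the regularity or on the mutual position of the two sets.

\subsection{The optimal constants}
For a bounded set $E\subset\C^d$ of positive measure, let
$$
G_E=\sup\{\psi\ \text{plurisubharmonic}:\ \psi(z)\le\log(1+\abs z)+O(1),\ \ \psi\le0\text{ a.e. on }E\}.
$$
This function is plurisubharmonic and non-negative, and it vanishes almost everywhere on $E$. With $dd^c=\frac i\pi\partial\bar\partial$, the measure $\mu_E=(dd^cG_E)^d$ has mass one. If $d=1$ and $E$ is a finite union of Lipschitz domains, then $G_E$ is the Green function with pole at infinity and $\mu_E$ is the harmonic measure at infinity.

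Let $V$ be real, with both $V_+$ and $V_-$ non-zero. Put
\begin{gather*}
E_\pm=\{\pm V>0\},\qquad G_\pm=G_{E_\pm},\qquad \mu=\mu_{E_+\cup E_-},\\
S_\pm=\{z\in\supp V_\pm:\ G_\pm(z)=0\},
\end{gather*}
where $\supp$ is the essential support. All these objects depend only on the pair of sets $E_+,E_-$. We shall see that $\mu(S_+\cup S_-)=1$. Hence the numbers
\begin{equation}\label{1:const}
\delta_\pm=\mu(S_\pm\setminus S_\mp),\qquad \Delta_\pm=\mu(S_\pm)
\end{equation}
satisfy $\delta_\pm+\Delta_\mp=1$.

\begin{theorem}\label{thmA}
Let $V$ be a real bounded compactly supported function on $\C^d$ which takes both signs on sets of positive measure. Then \eqref{1:main} holds with the constants \eqref{1:const}. In particular, if $\mu(S_+\cap S_-)=0$, then
\begin{equation}\label{1:exact}
N_\pm(\lambda;V)=\bigl(\mu(S_\pm)+o(1)\bigr)\nu(\lambda),\qquad\lambda\to+0 .
\end{equation}
\end{theorem}

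\begin{theorem}\label{thmB}
Let $U_+$ and $U_-$ be any disjoint non-empty bounded open sets in $\C^d$. Then there is $V\in C_0^\infty(\C^d)$ with $\{\pm V>0\}=U_\pm$ such that, for both signs, the lower limit in \eqref{1:main} equals $\delta_\pm$ and the upper limit equals $\Delta_\pm$, with the constants \eqref{1:const}.
\end{theorem}

Thus, for open sets, the condition $\mu(S_+\cap S_-)=0$ is necessary and sufficient for the proportion of positive eigenvalues to exist for all symbols with the given sign pattern. The condition holds if the two supports meet in a $\mu$-null set. Here are three examples.

(i) In the situation of \cite{PR}, $\delta_\pm=\Delta_\pm$ is the harmonic measure at infinity of the domain carrying the sign $\pm$.

(ii) In $\C^2$, let $E_+=\{1<\abs{z_1}<a,\ \abs{z_2}<1\}$ and $E_-=\{\abs{z_1}<1,\ 1<\abs{z_2}<b\}$. Then $\mu$ is carried by the tori with radii $(a,1)$ and $(1,b)$, and $\delta_+=\Delta_+=\log a/\log(ab)$.

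(iii) Let $U_+$ and $U_-$ consist of alternating spherical shells which accumulate at the unit sphere from inside. Then $G_\pm=\log^+\abs z$, so $\delta_\pm=0$ and $\Delta_\pm=1$. By Theorem~\ref{thmB}, the density of the positive eigenvalues of a smooth symbol can oscillate between $0$ and $1$.

The positivity of $\delta_-$ has a geometric meaning.

\begin{corollary}\label{corC}
In Theorem~\ref{thmA}, $\delta_->0$ if and only if $G_+>0$ on a subset of $E_-$ of positive measure. In particular, $N_-(\lambda;V)\ge c\,\nu(\lambda)$ for some $c>0$ and all small $\lambda$ whenever $V_-$ does not vanish almost everywhere outside the polynomial hull of $\supp V_+$.
\end{corollary}

The last hypothesis follows from that of either of the two criteria for an infinite negative spectrum in \cite[Theorems 2.1, 2.2]{PR}. So these criteria in fact produce a positive density of negative eigenvalues.

\subsection{The total number of eigenvalues}
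If $\mu(S_+\cap S_-)=0$, then $N_++N_-\sim\nu$ by \eqref{1:exact}. For the remaining symbols we prove this law in a probabilistic sense. Let $x\in\R^{2d}$ be the real coordinates in $\C^d$. Choose $a_j>0$ with
\begin{equation}\label{1:aj}
a_j^{1/j}\to0,\qquad \log a_j=o(j\log j),\qquad j\to\infty ,
\end{equation}
for instance $a_j=\e(\log(j+3))^{-j}$. Let $\xi_\gamma$ be independent standard real Gaussian variables, indexed by multi-indices, and put
$$
\rho(x)=1+\sum_\gamma a_{\abs\gamma}\xi_\gamma x^\gamma .
$$
Almost surely $\rho$ is entire. If $\e$ in the above example is small, then with high probability $\rho$ is close to $1$ on $\supp V$, so that $\rho V$ has the same sign pattern as $V$.

\begin{theorem}\label{thmD}
Let $V$ be a non-zero bounded compactly supported function on $\C^d$, possibly complex valued. Then almost surely the number of singular values of $T_{\rho V}$ exceeding $\lambda$ is $(1+o(1))\nu(\lambda)$ as $\lambda\to+0$.
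\end{theorem}

Two questions are not settled here. We do not determine $N_++N_-$ for an individual symbol with $\mu(S_+\cap S_-)>0$. When $\Delta_-=0$, we obtain $N_-=o(\nu)$, but do not decide whether the negative spectrum is finite.

\subsection{Compact K\"ahler manifolds}
Let $X$ be a compact connected complex manifold of dimension $d$, and let $L$ be a holomorphic line bundle with a smooth metric whose curvature form $\omega$ is positive. We equip $H^0(X,L^k)$ with the $L^2$ norm given by $dv=\omega^d$, and denote its dimension by $d_k$. For real $f\in L^\infty(X)$, let $T_k(f)$ be the operator in $H^0(X,L^k)$ with the quadratic form $\int f\abs s^2dv$.

As $k\to\infty$, the eigenvalues of $T_k(f)$ are distributed like the values of $f$; see \cite{BG} and \cite{F1}. If $f$ vanishes on an open set, a positive proportion of them tend to zero, and this limit theorem says nothing about their signs. For $f\ge0$, Finski \cite{F1} found the distribution of these eigenvalues on the exponential scale in terms of a Mabuchi geodesic. We obtain the corresponding result for symbols of variable sign.

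Write $\PSH$ for the set of $\omega$-plurisubharmonic functions. For bounded $u\in\PSH$ put $\MA(u)=(\omega+dd^cu)^d/\int_X\omega^d$. For $0<\tau\le\infty$ define
\begin{align*}
u_\pm&=\sup\{\psi\in\PSH:\ \psi\le0\text{ a.e. on }\{\pm f>0\}\},\\
P_\tau&=\sup\{\psi\in\PSH:\ \psi\le0\text{ a.e. on }\{f\ne0\},\ \ \psi\le\tau\text{ on }X\},
\end{align*}
and let $\mu_\tau=\MA(P_\tau)$ and $S_\pm=\{x\in\supp f_\pm:\ u_\pm(x)=0\}$.

\begin{theorem}\label{thmE}
Let $f\in L^\infty(X)$ be real and take both signs on sets of positive measure. Let $0<\tau\le\infty$, and let $N_k^\pm(\tau)$ be the number of eigenvalues of $\pm T_k(f)$ exceeding $e^{-2k\tau}$. Then
$$
\mu_\tau(S_\pm\setminus S_\mp)\le\liminf_{k\to\infty}\frac{N_k^\pm(\tau)}{d_k}
\le\limsup_{k\to\infty}\frac{N_k^\pm(\tau)}{d_k}\le\mu_\tau(S_\pm).
$$
\end{theorem}

The case $\tau=\infty$ concerns the inertia of $T_k(f)$. If $\mu_\infty(S_+\cap S_-)=0$, the signature of $T_k(f)$ equals $(\mu_\infty(S_+)-\mu_\infty(S_-)+o(1))d_k$, and its kernel has dimension $o(d_k)$.

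\subsection{The method}
As in \cite{PR}, the problem in $\Fc^2$ reduces to comparing two $L^2$ norms on polynomials of degree at most $k$. We multiply one of the two forms by $e^{2kt}$ and take the determinant of their sum. Its exponential growth is governed by a concave function of $t$, and the constants \eqref{1:const} come from the one-sided derivatives of this function at $t=0$.

The idea of differentiating a volume in the weight is due to Berman and Boucksom \cite{BB}, and to Berman, Boucksom and Witt Nystr\"om \cite{BBW}. The relative spectrum of two norms on sections was studied in \cite{CM,DLR}. Envelopes with an almost everywhere constraint were introduced in \cite{GLZ} and applied to Toeplitz operators in \cite{F1}. For disjoint regular supports, the count of signs on polynomials can also be read off from the Szeg\H{o} theorem of \cite{F2}. Our argument does not need the supports to be disjoint, or the above concave function to be differentiable.

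Section~\ref{sec2} contains the comparison of norms and the proof of Theorem~\ref{thmE}. Section~\ref{sec3} proves Theorems~\ref{thmA} and \ref{thmB} and Corollary~\ref{corC}. Theorem~\ref{thmD} is proved in Section~\ref{sec4}, and Section~\ref{sec5} deals with magnetic Hamiltonians.

\subsection{Notation}
For a self-adjoint operator $A$, we write $N(I;A)$ for the number of its eigenvalues in an interval $I$, counted with multiplicity. The space of holomorphic polynomials on $\C^d$ of degree at most $k$ is $\Pc_k$. We put $W=Ve^{-\abs z^2}$ and $W_\pm=V_\pm e^{-\abs z^2}$. The letter $C$ denotes positive constants independent of $k$.

\section{Comparison of two $L^2$ norms}\label{sec2}

\subsection{Facts from pluripotential theory}
We work on $(X,L,\omega)$ as in the Introduction. The form $\omega$ is normalised so that $k^{-1}\log\abs s\in\PSH$ for every non-zero $s\in H^0(X,L^k)$. Recall that the functions of $\PSH$ are quasi-continuous. The facts (F1)--(F4) below can be found in \cite{GZ}.

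\smallskip
(F1) The set $\{\psi\in\PSH:\sup\psi=0\}$ is compact in $L^1(X)$. If $\psi_n\to\psi$ in $L^1$ within $\PSH$ and $\chi$ is continuous, then $\sup(\psi_n-\chi)\to\sup(\psi-\chi)$. Every function in $\PSH$ is a decreasing limit of smooth functions in $\PSH$.

(F2) The Monge--Amp\`ere energy $\Ec$, defined on bounded functions in $\PSH$ with $\Ec(0)=0$, is continuous along uniformly bounded decreasing sequences. It satisfies $\Ec(u)-\Ec(v)\le\int(u-v)\MA(v)$.

(F3) Let $u_n\in\PSH$ be uniformly bounded and converge to $u\in\PSH$, either uniformly or decreasingly. Then $\int\chi\MA(u_n)\to\int\chi\MA(u)$ for every bounded quasi-continuous $\chi$. Consequently, if $h\ge0$ is bounded and quasi-continuous and $0\le t_n\to0$, then
\begin{equation}\label{2:usc}
\limsup_{n\to\infty}\MA(u_n)(\{h\le t_n\})\le\MA(u)(\{h=0\}).
\end{equation}
To see this, take $\chi=\max(0,\min(1,2-h/\e))$ and let $\e\to0$.

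(F4) Let $u,v\in\PSH$ be bounded. If $u\le v$, then $\MA(u)\le\MA(v)$ as measures on the set $\{u=v\}$. If $v\le u$ almost everywhere with respect to $\MA(u)$, then $v\le u$ on $X$.

(F5) Let $h$ be bounded, upper semicontinuous and quasi-continuous, and let $P(h)$ be the largest function in $\PSH$ not exceeding $h$. Then $\MA(P(h))$ is carried by $\{P(h)=h\}$; see \cite[Section 2]{DDL}.

(F6) For bounded $u\in\PSH$ put $H_k[u](s)=\int\abs s^2e^{-2ku}dv$. For a positive definite form $H$ on $H^0(X,L^k)$ put
$$
\Lc_k(H)=-\frac1{2kd_k}\log\det H,
$$
the determinant being taken in an $H_k[0]$-orthonormal basis. Then $\Lc_k(H_k[u])\to\Ec(u)$. This is \cite[Theorem 1.2(ii)]{DLR} with $p=1$, applied to the ordered pair $u-\sup u\le0$.

\smallskip
Let $w:X\to\R\cup\{+\infty\}$ be measurable, bounded below, and finite on a set of positive measure. Put
$$
Q(w)=\sup\{\psi\in\PSH:\ \psi\le w\text{ a.e.}\}.
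$$
By (F1), this family is uniformly bounded above. By Choquet's lemma, the upper regularisation of its supremum coincides almost everywhere with the supremum of a countable subfamily, and so belongs to the family. Thus $Q(w)$ is a bounded element of $\PSH$, and $Q(w)\le w$ almost everywhere.

\subsection{Determinants}
We call a sequence of forms on $H^0(X,L^k)$ \emph{admissible} if
$$
A_k(s)=\sum_{j=1}^m\int_X\abs s^2e^{-2kw_j}g_j\,dv .
$$
Here each $g_j\ge0$ is bounded and non-zero on a set of positive measure, and $w_j$ is measurable and bounded on $\{g_j>0\}$. The \emph{obstacle} of the sequence is the function
$$
w(x)=\min\{w_j(x):\ g_j(x)>0\},
$$
where $\min\varnothing=+\infty$. Admissible forms are positive definite. For a single measurable weight, results of the following kind are due to Finski \cite{F1}; we include the short proof.

\begin{lemma}\label{lem:det}
Let $A_k$ be admissible, with obstacle $w$.

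{\rm(i)} If $\chi$ is continuous and $\chi>Q(w)$ on $X$, then for large $k$ we have $\abs s^2\le e^{2k\chi}A_k(s)$ on $X$ for all $s\in H^0(X,L^k)$.

{\rm(ii)} $\Lc_k(A_k)\to\Ec(Q(w))$ as $k\to\infty$.
\end{lemma}

\begin{proof}
1. Suppose that (i) fails. Then there are $k_n\to\infty$ and sections $s_n$ with $A_{k_n}(s_n)=1$ such that the functions $\psi_n=k_n^{-1}\log\abs{s_n}$ satisfy $\sup(\psi_n-\chi)>0$. The numbers $c_n=\sup\psi_n$ are bounded below. By (F1), we may assume that $c_n\to c\in\R\cup\{+\infty\}$, and that $\psi_n-c_n\to\psi\in\PSH$ both in $L^1$ and almost everywhere.

Since $\int e^{2k_n(\psi_n-w_j)}g_j\,dv\le1$, Fatou's lemma shows that $c+\psi\le w_j$ almost everywhere on $\{g_j>0\}$. Hence $c<\infty$ and $c+\psi\le Q(w)<\chi$. The upper semicontinuous function $c+\psi-\chi$ attains its supremum, so (F1) gives $\lim\sup_X(\psi_n-\chi)<0$. This is a contradiction.

2. As $Q(w)\le w_j$ almost everywhere on $\{g_j>0\}$, we have $A_k\le C H_k[Q(w)]$. By (F6), $\liminf\Lc_k(A_k)\ge\Ec(Q(w))$. Now let $\chi\in\PSH$ be smooth, with $\chi>Q(w)$. By (i), $H_k[\chi]\le CA_k$ for large $k$, so $\limsup\Lc_k(A_k)\le\Ec(\chi)$. Letting $\chi$ decrease to $Q(w)$ and using (F2), we get (ii).
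\end{proof}

\subsection{The relative spectrum}
We say that a function $a$ \emph{represents} the obstacle $w$ if $a$ is bounded, upper semicontinuous and quasi-continuous, and if for all $\psi\in\PSH$
$$
\psi\le a\ \text{ on }X\quad\Longleftrightarrow\quad\psi\le w\ \text{ a.e.}
$$
In this case $P(a)=Q(w)$. If $a$ represents $w$ and $a'$ represents $w'$, then $\min(a-t,a')$ represents $\min(w-t,w')$ for all $t\in\R$.

For positive definite forms $A$ and $B$, let $n(c;A,B)$ be the number of eigenvalues of $B^{-1}A$ exceeding $c$. It is the largest dimension of a subspace on which $A-cB$ is positive definite.

\begin{lemma}\label{lem:pencil}
Let $A_k$ and $B_k$ be admissible, with obstacles represented by $a$ and $b$. Put $P=P(\min(a,b))$ and $\sigma=\MA(P)$. Then $\sigma$ is carried by $\{P=a\}\cup\{P=b\}$, and for every $c>0$
$$
1-\sigma(\{P=b\})\le\liminf_{k\to\infty}\frac{n(c;A_k,B_k)}{d_k}
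\le\limsup_{k\to\infty}\frac{n(c;A_k,B_k)}{d_k}\le\sigma(\{P=a\}).
$$
\end{lemma}

\begin{proof}
1. The first statement is (F5). Let $\varkappa_1,\dots,\varkappa_{d_k}>0$ be the eigenvalues of $B_k^{-1}A_k$, and let $n_k$ of them be at least $c$. For $t>0$,
\begin{align*}
\Lc_k(A_k+B_k)-\Lc_k(e^{2kt}A_k+B_k)
&=\frac1{2kd_k}\sum_j\log\frac{e^{2kt}\varkappa_j+1}{\varkappa_j+1}\\
&\ge\frac{n_k}{d_k}\Bigl(t+\frac1{2k}\log\frac c{1+c}\Bigr).
\end{align*}
The sequence $e^{2kt}A_k+B_k$ is admissible, and its obstacle is represented by $\min(a-t,b)$. Put $P_t=P(\min(a-t,b))$. By Lemma~\ref{lem:det}(ii) and (F2),
\begin{equation}\label{2:quot}
\limsup_{k\to\infty}\frac{n_k}{d_k}\le\frac{\Ec(P)-\Ec(P_t)}t\le\frac1t\int_X(P-P_t)\MA(P_t).
\end{equation}

2. Clearly $P-t\le P_t\le P$. By (F5), the measure $\MA(P_t)$ is carried by $\{P_t=b\}\cup\{P_t=a-t\}$. On the first set $P\le b=P_t$, so the integrand in \eqref{2:quot} vanishes. On the second set $a-P\le a-P_t=t$. Therefore the right-hand side of \eqref{2:quot} is at most $\MA(P_t)(\{a-P\le t\})$. Let $t\to0$ and apply \eqref{2:usc} with $h=a-P$. This gives
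$$
\limsup_{k\to\infty}n_k/d_k\le\sigma(\{P=a\}),
$$
which implies the upper bound.

3. The number $d_k-n(c;A_k,B_k)$ counts the eigenvalues of $A_k^{-1}B_k$ which are at least $1/c$. So the lower bound follows from the last inequality with $A_k$ and $B_k$ interchanged.
\end{proof}

It remains to choose representatives whose contact sets can be identified. We treat two cases together:

\smallskip
(a) $X$ is arbitrary, $\varphi=0$ and $0<\tau\le\infty$;

(b) $X=\mathbb P^d$, $L=\mathcal O(1)$ with the Fubini--Study metric, $\varphi=-\frac12\log(1+\abs z^2)$ and $\tau=\infty$.

\smallskip
In both cases $\varphi\in\PSH$, and $\varphi$ is continuous as a map into $[-\infty,\infty)$. Let $g_\pm\ge0$ be bounded. Suppose that the sets $E_\pm=\{g_\pm>0\}$ have positive measure and that $\varphi$ is bounded on them. Let $w_\pm$ equal $\varphi$ on $E_\pm$ and $+\infty$ elsewhere. Put
\begin{gather*}
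M_k^\pm(s)=\int\abs s^2e^{-2k\varphi}g_\pm\,dv,\qquad u_\pm=Q(w_\pm),\qquad P=Q(\min(w_+,w_-,\tau)),\\
S_\pm=\{x\in\supp g_\pm:\ u_\pm(x)=\varphi(x)\}.
\end{gather*}

\begin{proposition}\label{prop:main}
The measure $\sigma=\MA(P)$ is carried by $S_+\cup S_-\cup\{P=\tau\}$. For every $c>0$, all limit points of the sequence
$$
d_k^{-1}\,n\bigl(c;\,M_k^+,\ M_k^-+e^{-2k\tau}H_k[0]\bigr)
$$
lie in the interval $[\sigma(S_+\setminus S_-),\,\sigma(S_+)]$.
\end{proposition}

\begin{proof}
The function $\varphi$ belongs to the families defining $u_\pm$ and $P$. Hence $\varphi\le P\le u_\pm$, and $u_\pm=\varphi$ almost everywhere on $E_\pm$. Define
\begin{equation}\label{2:rep}
a_\pm=u_\pm+\min(u_\pm-\varphi,1)+\dist(\cdot,\supp g_\pm).
\end{equation}
This function is bounded, upper semicontinuous and quasi-continuous. We have $a_\pm\ge u_\pm$ everywhere, and $a_\pm=\varphi$ almost everywhere on $E_\pm$. So $a_\pm$ represents $w_\pm$.

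If $P=a_\pm$ at some point, then $a_\pm=u_\pm$ there, which means that the point lies in $S_\pm$. Conversely, on $S_\pm$ we have $a_\pm=u_\pm=\varphi\le P\le u_\pm$. Thus $\{P=a_\pm\}=S_\pm$.

Apply Lemma~\ref{lem:pencil} with $a=a_+$ and $b=\min(a_-,\tau)$. Then $\{P=a\}=S_+$ and $\{P=b\}=S_-\cup\{P=\tau\}$. The set $\{P=\tau\}$ does not meet $S_+$, since $P=\varphi<\tau$ on $S_+$. Hence $1-\sigma(\{P=b\})=\sigma(S_+\setminus S_-)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmE}]
Take case (a) with $g_\pm=f_\pm$, so that $P=P_\tau$. The quadratic form of $T_k(f)-e^{-2k\tau}$ is $M_k^+-M_k^--e^{-2k\tau}H_k[0]$. By the min-max principle, $N_k^+(\tau)$ is the quantity estimated in Proposition~\ref{prop:main} with $c=1$. For $N_k^-(\tau)$, replace $f$ by $-f$.
\end{proof}

\section{Symbols of variable sign in the Fock space}\label{sec3}

\subsection{Reduction to polynomials}
We now use case (b), and identify $\Pc_k$ with $H^0(\mathbb P^d,\mathcal O(k))$. Thus $d_k=\binom{k+d}d\sim k^d/d!$, and the section $s$ corresponding to a polynomial $p$ has $\abs s=\abs pe^{k\varphi}$. With $g_\pm=W_\pm\,dm/dv$ we get
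$$
M_k^\pm(p)=\int_{\C^d}W_\pm\abs p^2dm .
$$
The map $\psi\mapsto\psi+\varphi$ identifies the plurisubharmonic functions of logarithmic growth on $\C^d$ with $\PSH$. So $u_\pm=G_\pm+\varphi$ and $P=G_{E_+\cup E_-}+\varphi$. It follows that $\sigma=\mu$, and that the sets $S_\pm$ are those of the Introduction. By Proposition~\ref{prop:main}, $\mu(S_+\cup S_-)=1$, and for every $c>0$
\begin{equation}\label{3:nk}
\delta_++o(1)\le d_k^{-1}n(c;M_k^+,M_k^-)\le\Delta_++o(1),\qquad k\to\infty .
\end{equation}

\begin{lemma}\label{lem:fock}
Let $F\ge0$ be bounded, compactly supported and non-zero. Then for large $k$
\begin{align}
\int F\abs p^2dm&\ge\frac{e^{-Ck}}{k!}\norm p^2_{\Fc^2},&&p\in\Pc_k,\label{3:low}\\
\int F\abs g^2dm&\le\frac{e^{Ck}}{k!}\norm g^2_{\Fc^2},&&g\in\Fc^2\ominus\Pc_k .\label{3:up}
\end{align}
\end{lemma}

\begin{proof}
Lemma~\ref{lem:det}(i) with a constant $\chi$ gives
$$
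\abs{p(z)}^2\le e^{Ck}(1+\abs z^2)^k\int F\abs p^2dm .
$$
Integration against $e^{-\abs z^2}dm$ yields \eqref{3:low}. For \eqref{3:up} it suffices to take for $F$ the indicator of a ball $\{\abs z<R\}$. The monomials are orthogonal for both forms. On a monomial of degree $j$, the ratio of the forms is $R^{2(j+d)}/(j+d)!$, and for $j>k$ this does not exceed $e^{Ck}/k!$.
\end{proof}

The next lemma is the analogue of the two estimates for Toeplitz operators in \cite[Section 3.2]{PR}, and its proof follows theirs.

\begin{lemma}\label{lem:count}
There is $C$ such that for large $k$
$$
N_+(e^{-Ck}/k!;V)\ge n(2;M_k^+,M_k^-),\qquad N_+(e^{Ck}/k!;V)\le n(\tfrac14;M_k^+,M_k^-).
$$
\end{lemma}

\begin{proof}
On a subspace of $\Pc_k$ of dimension $n(2;M_k^+,M_k^-)$ we have $M_k^+\ge2M_k^-$, and hence $(T_Vp,p)\ge\frac12M_k^+(p)$. Together with \eqref{3:low} and the min-max principle, this gives the first inequality.

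There is also a subspace $Y\subset\Pc_k$ of codimension $n(\frac14;M_k^+,M_k^-)$ on which $M_k^+\le\frac14M_k^-$. Let $f=p+g$, where $p\in Y$ and $g\in\Fc^2\ominus\Pc_k$. Using $\frac12\abs p^2-\abs g^2\le\abs f^2\le2\abs p^2+2\abs g^2$, we find
$$
(T_Vf,f)\le2M_k^+(p)-\tfrac12M_k^-(p)+2\int\abs W\abs g^2dm\le\frac{e^{Ck}}{k!}\norm f^2_{\Fc^2}.
$$
In the last step we used \eqref{3:up} and $\norm g\le\norm f$. Such functions $f$ form a subspace of $\Fc^2$ of codimension $n(\frac14;M_k^+,M_k^-)$, so the second inequality follows.
\end{proof}

\subsection{Proof of Theorem~\ref{thmA} and Corollary~\ref{corC}}

\begin{proof}[Proof of Theorem~\ref{thmA}]
For small $\lambda$, let $k_1$ be the largest integer with $e^{-Ck_1}/k_1!\ge\lambda$, and let $k_2$ be the smallest integer with $e^{Ck_2}/k_2!\le\lambda$. By Stirling's formula, both are asymptotic to $\abs{\log\lambda}/\log\abs{\log\lambda}$. Hence $d_{k_1}\sim d_{k_2}\sim\nu(\lambda)$. By Lemma~\ref{lem:count},
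$$
n(2;M_{k_1}^+,M_{k_1}^-)\le N_+(\lambda;V)\le n(\tfrac14;M_{k_2}^+,M_{k_2}^-).
$$
Now \eqref{3:nk} gives \eqref{1:main} for the positive eigenvalues. The negative ones are treated by passing to $-V$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{corC}]
Put $G=G_{E_+\cup E_-}$, and recall that $\delta_-=1-\mu(S_+)$. If $G_+=0$ almost everywhere on $E_-$, then $G=G_+$ and $\mu=\MA(u_+)$. Apply (F5) to the function $a_+$ of \eqref{2:rep}. It shows that $\mu$ is carried by $\{u_+=a_+\}=S_+$, so $\delta_-=0$.

Conversely, let $\delta_-=0$. Then $G_+=0\le G$ almost everywhere with respect to $\mu$, and $G_+\le G$ everywhere by (F4). Thus $G_+=0$ almost everywhere on $E_-$.

Finally, if $z$ lies outside the polynomial hull of $\supp V_+$, there is a polynomial $p$ with $\abs p\le1$ on $\supp V_+$ and $\abs{p(z)}>1$. Then $G_+(z)\ge(\deg p)^{-1}\log\abs{p(z)}>0$.
\end{proof}

\subsection{Are the constants optimal? Proof of Theorem~\ref{thmB}}
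We write $\delta_\pm(A,B)$ and $\Delta_\pm(A,B)$ for the constants \eqref{1:const} of the pair $E_+=A$, $E_-=B$. The symbols $\delta_\pm$, $\Delta_\pm$, $S_\pm$ and $\mu$ refer to the pair $U_+,U_-$.

\begin{lemma}\label{lem:exh}
Let $A$ be a non-empty open set with $\overline A\subset U_+$, and let non-empty open sets $B_q$ increase to $U_-$. Then
$$
\limsup_{q\to\infty}\Delta_+(A,B_q)\le\delta_+ .
$$
\end{lemma}

\begin{proof}
Let $G'=G_{A\cup U_-}$ and $\mu'=\mu_{A\cup U_-}$. The functions $G_{A\cup B_q}$ decrease to a plurisubharmonic function of logarithmic growth. The limit is at least $G'$ and vanishes almost everywhere on $A\cup U_-$, so it equals $G'$.

Put $S_A=\{z\in\overline A:G_A(z)=0\}$. By \eqref{2:rep}, $S_A$ is the zero set of a bounded non-negative quasi-continuous function. Therefore \eqref{2:usc} gives
$$
\limsup_{q\to\infty}\Delta_+(A,B_q)=\limsup_{q\to\infty}\mu_{A\cup B_q}(S_A)\le\mu'(S_A)\le1-\mu'(S_-).
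$$
The last step holds because $S_A\subset U_+$ and $S_-\subset\overline{U_-}$ are disjoint.

Further, $0\le G_{U_+\cup U_-}\le G'\le G_{U_-}$, and all three functions vanish on $S_-$. By (F4), $\mu(S_-)\le\mu'(S_-)$. It remains to note that $1-\mu(S_-)=\delta_+$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmB}]
1. Choose non-negative functions $\phi_p^\pm\in C_0^\infty(U_\pm)$ such that the sets $A_p^\pm=\{\phi_p^\pm>0\}$ are non-empty and increase to $U_\pm$. Put $V_0=0$ and $p_0=q_0=0$. We construct inductively
$$
V_j=V_{j-1}+\e_j(\phi^+_{p_j}-\phi^-_{q_j}),\qquad p_j>p_{j-1},\quad q_j>q_{j-1},\quad\e_j>0,
$$
together with numbers $0<\lambda_j<1/j$. The sign pattern of $V_j$ is the pair $A^+_{p_j},A^-_{q_j}$. Once $p_j$ and $q_j$ are fixed, we always choose $\e_j$ so small that
$$
\norm{V_j-V_{j-1}}_{C^j}\le2^{-j-1}\min(1,\lambda_1,\dots,\lambda_{j-1}).
$$

2. For odd $j$ take $p_j=p_{j-1}+1$. By Lemma~\ref{lem:exh}, we can take $q_j$ so large that $\Delta_+(A^+_{p_j},A^-_{q_j})<\delta_++1/j$. Then also $\delta_-(A^+_{p_j},A^-_{q_j})>\Delta_--1/j$. By Theorem~\ref{thmA}, there is $\lambda_j<1/j$ with
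\begin{equation}\label{3:odd}
N_+(\lambda_j;V_j)<(\delta_++1/j)\nu(\lambda_j),\qquad N_-(\lambda_j;V_j)>(\Delta_--1/j)\nu(\lambda_j).
\end{equation}
For even $j$ we do the same with the two signs interchanged.

3. The limit $V=\lim V_j$ is smooth and compactly supported, and $\{\pm V>0\}=U_\pm$. Since $\norm{T_V-T_{V_j}}\le\sup\abs{V-V_j}\le\lambda_j/2$, we have
$$
N_\pm(2\lambda_j;V)\le N_\pm(\lambda_j;V_j)\le N_\pm(\lambda_j/2;V).
$$
Also $\nu(2\lambda)\sim\nu(\lambda)$. Hence \eqref{3:odd} gives $\liminf N_+/\nu\le\delta_+$ and $\limsup N_-/\nu\ge\Delta_-$. The even steps give the other two inequalities. The opposite inequalities hold by Theorem~\ref{thmA}.
\end{proof}

\section{Random multipliers: the proof of Theorem~\ref{thmD}}\label{sec4}

Fix a ball $B$ containing $\supp V$, and equip $\Pc_k$ with the norm of $L^2(B)$. For a function $\psi$ bounded on $B$, let $\Theta_k(\psi)$ be the operator in this space with the form $\int\psi Wp\bar q\,dm$. It depends linearly on $\psi$, and $\norm{\Theta_k(\psi)}\le C\sup_B\abs\psi$. We denote singular values by $s_1\ge s_2\ge\cdots$. By \eqref{3:low},
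\begin{equation}\label{4:transfer}
s_n(T_{\rho V})\ge\frac{e^{-Ck}}{k!}\,s_n(\Theta_k(\rho)),\qquad n\le d_k .
\end{equation}

\begin{lemma}\label{lem:gauss}
Let $0<\e<1$ and $r=d_k-\lfloor\e d_k\rfloor$. There is $C$ such that for all large $k$ there is a real polynomial $\psi_k$ on $\R^{2d}$ of degree at most $Ck$, with coefficients bounded by $e^{Ck}$, for which $s_r(\Theta_k(\psi_k))\ge e^{-Ck}$.
\end{lemma}

\begin{proof}
1. Let $z_0$ be a Lebesgue point of $W$ with $W(z_0)\ne0$. For $M>0$ put $\gamma_k=e^{-Mk\abs{z-z_0}^2}$, and consider on $\Pc_k$ the form $D_k(p)=\int_{\C^d}\abs p^2\gamma_k\,dm$. Let $e_\alpha$, $\abs\alpha\le k$, be the monomials $(z-z_0)^\alpha$ normalised with respect to $D_k$. They form an orthonormal basis, and
$$
K_k:=\gamma_k\sum_{\abs\alpha\le k}\abs{e_\alpha}^2
=\Bigl(\frac{Mk}\pi\Bigr)^d\gamma_k\sum_{j\le k}\frac{(Mk\abs{z-z_0}^2)^j}{j!}\le\Bigl(\frac{Mk}\pi\Bigr)^d .
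$$
With respect to the probability density $\abs{e_\alpha}^2\gamma_k$, the variable $Mk\abs{z-z_0}^2$ has mean and variance $\abs\alpha+d$. By Chebyshev's inequality, the integral of $K_k$ over $\{\abs{z-z_0}>2M^{-1/2}\}$ is $o(d_k)$. As $z_0$ is a Lebesgue point, we can therefore fix $M$ so that
$$
\int\abs{W-W(z_0)}K_k\,dm\le\tfrac\e2\abs{W(z_0)}d_k
$$
for all large $k$.

2. The left-hand side bounds the trace norm, relative to $D_k$, of the form $\int(W-W(z_0))p\bar q\gamma_k\,dm$. So at most $\lfloor\e d_k\rfloor$ singular values of this form exceed $\frac12\abs{W(z_0)}$. It follows that the form $\int Wp\bar q\gamma_k\,dm$ has at least $r$ singular values, relative to $D_k$, which are not less than $\frac12\abs{W(z_0)}$. Since $D_k(p)\ge e^{-Ck}\norm p^2_{L^2(B)}$, we get $s_r(\Theta_k(\gamma_k))\ge e^{-C_1k}$ for some $C_1$.

3. Let $\psi_k=\sum_{j\le C_2k}(-Mk\abs{z-z_0}^2)^j/j!$. If $C_2$ is large enough, then $\sup_B\abs{\gamma_k-\psi_k}\le e^{-(C_1+1)k}$ for large $k$. This gives the bound for $s_r(\Theta_k(\psi_k))$. The sum of the moduli of the coefficients of $\psi_k$ is at most $e^{Ck}$, as one sees by comparison with the exponential series.
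\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmD}]
1. Fix $\e$, and take $r$ and $\psi_k$ from Lemma~\ref{lem:gauss}. Let $\mathbf M(\psi)$ be the $r\times r$ matrix of $\Theta_k(\psi)$ between the first $r$ right and the first $r$ left singular vectors of $\Theta_k(\psi_k)$. Then $\abs{\det\mathbf M(\psi_k)}\ge e^{-Ckr}$.

Write $\psi_k=\sum a_{\abs\gamma}\eta_\gamma x^\gamma$. By \eqref{1:aj}, the Euclidean norm of the finite vector $\eta$ satisfies $\abs\eta\le e^{o(k\log k)}$. Decompose $\xi=\zeta\eta/\abs\eta+\xi'$, where $\zeta$ is a standard Gaussian variable independent of $\xi'$. Then $\rho=\rho'+\zeta\psi_k/\abs\eta$, with $\rho'$ depending only on $\xi'$. Consequently
$$
\det\mathbf M(\rho)=\abs\eta^{-r}\det\mathbf M(\psi_k)\prod_{i=1}^r(\zeta-\zeta_i),
$$
where the complex numbers $\zeta_i$ depend only on $\xi'$. The probability that $\abs{\zeta-\zeta_i}<k^{-d-2}$ for some $i$ is at most $rk^{-d-2}=O(k^{-2})$. By the Borel--Cantelli lemma, almost surely
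$$
\abs{\det\mathbf M(\rho)}\ge e^{-r\cdot o(k\log k)},\qquad k\to\infty .
$$
The norms of the matrices $\mathbf M(\rho)$ are bounded in $k$. Hence at least $(1-\e)r$ of their singular values are not less than $e^{-o(k\log k)}$, and the same is true for $\Theta_k(\rho)$.

2. Let $k(n)$ be the least $k$ with $d_k\ge n$, and put $\ell_n=k(n)\log k(n)$. Then $\ell_{\lfloor\theta n\rfloor}\sim\theta^{1/d}\ell_n$ for every $\theta>0$. Write $s_n=s_n(T_{\rho V})$. Combining Step~1 with \eqref{4:transfer}, and letting $\e\to0$ along a sequence, we find that almost surely
\begin{equation}\label{4:one}
-\log s_n\le(1+o(1))\ell_n .
\end{equation}

3. We have $T_{\rho V}=J^*(\rho W)J$, where $J:\Fc^2\to L^2(B)$ is the restriction. By \eqref{3:up}, $s_n(J)^2\le e^{-\ell_n+Ck(n)}$. Horn's inequality \cite{GK} gives
$$
\prod_{j\le n}s_j\le(\sup\abs{\rho W})^n\prod_{j\le n}s_j(J)^2,
$$
and therefore $\sum_{j\le n}(-\log s_j)\ge\sum_{j\le n}\ell_j-o(n\ell_n)$. Fix $\theta\in(0,1)$, and estimate the terms with $j\le\theta n$ by \eqref{4:one}. This leaves
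$$
\sum_{\theta n<j\le n}(-\log s_j)\ge\sum_{\theta n<j\le n}\ell_j-o(n\ell_n).
$$
Both sequences are non-decreasing, so $-\log s_n\ge(\theta^{1/d}-o(1))\ell_n$. Letting $\theta\to1$ and recalling \eqref{4:one}, we obtain $-\log s_n\sim\ell_n$. This is equivalent to the statement of the theorem.
\end{proof}

\section{Applications to magnetic Hamiltonians}\label{sec5}

\subsection{The Landau Hamiltonian in $\R^{2d}$}
Consider the operator
$$
H_0=\sum_{j=1}^d(2\partial_{\bar z_j}+z_j)^*(2\partial_{\bar z_j}+z_j)\quad\text{in }L^2(\C^d).
$$
It is the Schr\"odinger operator with a constant magnetic field, shifted so that its spectrum is $\{0,4,8,\dots\}$. Its kernel is $e^{-\abs z^2/2}\Fc^2$, and the compression of $V$ to the kernel is unitarily equivalent to $T_V$.

\begin{theorem}
Let $V$ be as in Theorem~\ref{thmA}, let $H=H_0+V$ and $0<a<4$. Then \eqref{1:main} holds with the constants \eqref{1:const}, with $N((\lambda,a);H)$ in place of $N_+$ and $N((-\infty,-\lambda);H)$ in place of $N_-$.
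\end{theorem}

\begin{proof}
Put $V^\pm=V\pm\frac12\abs V$. By \cite[Theorem 4.1]{PR}, as $\lambda\to+0$,
\begin{gather*}
N_+(\lambda;V^-)-O(1)\le N((\lambda,a);H)\le N_+(\lambda;V^+)+O(1),\\
N_-(\lambda;V)\le N((-\infty,-\lambda);H)\le N_-(\lambda;V^-)+O(1).
\end{gather*}
That theorem is stated for $d=1$. Its proof uses only that $H_0\ge0$ has no spectrum in $(0,a]$ and that $\abs V$ is relatively form compact, so it applies in every dimension. The symbols $V$ and $V^\pm$ have the same sets $E_+$ and $E_-$, and Theorem~\ref{thmA} gives the result.
\end{proof}

\subsection{Bound states on a compact manifold}
Let $\Box_k=\bar\partial^*\bar\partial$ be the Kodaira Laplacian on sections of $L^k$. When $d=1$, it describes a particle in a strong magnetic field on a closed surface, the energy being measured from its minimal value.

\begin{theorem}
Let $f$ and $\tau$ be as in Theorem~\ref{thmE}. Then, as $k\to\infty$, all limit points of $d_k^{-1}N((-\infty,-e^{-2k\tau});\Box_k+f)$ lie in $[\mu_\tau(S_-\setminus S_+),\,\mu_\tau(S_-)]$. In particular, if $\mu_\infty(S_+\cap S_-)=0$, the operator $\Box_k+f$ has $(\mu_\infty(S_-)+o(1))d_k$ negative eigenvalues.
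\end{theorem}

\begin{proof}
The kernel of $\Box_k$ is $H^0(X,L^k)$. On its orthogonal complement we have $\Box_k\ge ck$ for some $c>0$ and all large $k$; see \cite[Section 1.5]{MM}. For $\psi_0$ in the kernel and $\psi_1$ in the complement,
$$
2\abs{(f\psi_0,\psi_1)}\le\tfrac12(\abs f\psi_0,\psi_0)+2(\abs f\psi_1,\psi_1).
$$
Therefore, with respect to this orthogonal decomposition,
$$
T_k(f-\tfrac12\abs f)\oplus(\Box_k-3\norm f_\infty)\le\Box_k+f\le T_k(f+\tfrac12\abs f)\oplus(\Box_k+3\norm f_\infty).
$$
For large $k$ the second summands are positive. The symbols $f\pm\frac12\abs f$ have the same sign pattern as $f$, so the claim follows from Theorem~\ref{thmE} and the min-max principle.
\end{proof}

\end{document}
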